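\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\va}{\vec\alpha}
\newcommand{\vb}{\vec\beta}
\newcommand{\vt}{\vec\theta}
\newcommand{\chm}{\check M}
\newcommand{\tm}{\widetilde M}
\newcommand{\fl}{\mathcal R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\proof}{\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

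\begin{document}

\title{A short proof that Fr{\o}yshov's invariant $q_2$\\ is additive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr{\o}yshov defined an integer invariant $q_2$ of homology $3$--spheres by
means of mod~$2$ instanton homology and proved that it is additive under
connected sums. We give a short proof of this theorem. The framed moduli spaces
of a pair-of-pants cobordism form a single cycle, which is invariant under a
circle action. Additivity follows by comparing the degrees of some rational
functions.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fr} Fr{\o}yshov attaches an integer $q_2(Y)$ to every oriented integral
homology $3$--sphere $Y$. It is extracted from the instanton cohomology $I(Y)$
with coefficients in $\F=\Z/2$, using two cup products $u_2,u_3$ and the map
$\del:I(Y)\to\F$ that counts trajectories ending at the trivial connection. The
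definition is recalled in Section~\ref{sec:def}. It gives at once
\[q_2(-Y)=-q_2(Y),\qquad q_2(S^3)=0.\]
The purpose of this paper is to give a simpler proof of the main theorem about
$q_2$.

\subsection{Statement of main results}

\begin{thm}[Additivity]\label{thm:add}
All oriented integral homology $3$--spheres $Y_0,Y_1$ satisfy
\[q_2(Y_0\#Y_1)=q_2(Y_0)+q_2(Y_1).\]
\end{thm}

This is \cite[Theorem~1.1]{Fr}. The original proof fills Sections~9, 11 and~12 of
that paper. It cuts down moduli spaces at several moving base-points, and its
hardest step is a chain-level formula for the homotopy that commutes $u_3$ with
itself. It then treats several cases according to the signs of the invariants,
using the Poincar\'e sphere to pass between them. We avoid all these steps and
prove one symmetric inequality.

\begin{thm}[Three boundary components]\label{thm:three}
Let $W$ be a smooth compact connected oriented $4$--manifold with
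$H_1(W;\Z)=0$ and $b^+(W)=0$. If the oriented boundary of $W$ consists of three
integral homology spheres $Y_1,Y_2,Y_3$, then
\[q_2(Y_1)+q_2(Y_2)+q_2(Y_3)\ge0.\]
\end{thm}

To deduce Theorem~\ref{thm:add}, let $W$ be the boundary connected sum of
$[0,1]\times Y_0$ and $[0,1]\times Y_1$, with boundary
$(Y_0\#Y_1)\cup(-Y_0)\cup(-Y_1)$. Since $H_1(W;\Z)=H_2(W;\Z)=0$, the inequality
applies to $W$ with either orientation. The same argument for a homology
cobordism with a ball removed shows that $q_2$ is a homomorphism on the homology
cobordism group.

From \cite{Fr} we take only the definition of $q_2$. The analytic input is the
standard transversality, compactness and gluing theory stated in
Section~\ref{sec:moduli}. We do not revisit the results of \cite{Fr} on definite
manifolds with torsion or with non-standard intersection form.

Several ingredients of the proof are due to others. Connected sums were studied
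through the pair-of-pants cobordism by Fukaya \cite{Fu} and Donaldson
\cite[Section~7.4]{Do}. Equivariant complexes were built from framed moduli spaces
by Austin and Braam \cite{AB} and by Miller Eismeier \cite{ME}, who uses
Lipyanskiy's device \cite{Li} of discarding chains with small image.

The closest work is that of Daemi, Miller Eismeier and Scaduto, as presented in
\cite[Section~4]{DLM} and \cite[Section~2]{GM}. The finite complex underlying
Section~\ref{sec:def} has the form of their cellular model. Reading off an integer
from such a complex as a degree is an idea of Daemi and Scaduto \cite{DS}, and it
is applied to the companion invariant $q_3$ in \cite{DLM,GM}. A connected sum
theorem for the cellular model is announced in \cite[Remark~2]{DLM} as part of a
forthcoming book, which we have not seen.

Our argument needs no connected sum theorem. We construct just one cycle, the
moduli spaces over $W$ are never cut down, and the holonomy maps are never
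deformed. The hard step of \cite{Fr} is replaced by the dimension count in
Lemma~\ref{lemma:diag}.

\subsection{Outline}

Section~\ref{sec:chains} sets up chain groups in which a chain vanishes whenever
its image has too small a dimension. Section~\ref{sec:moduli} collects the facts
about moduli spaces. In Section~\ref{sec:cup} we express $u_2$ and $u_3$ in terms
of holonomy, and in Section~\ref{sec:def} we show that $-q_2(Y)$ is the least
degree of a non-zero element of a fractional ideal $J(Y)\subset\F(x)$. In
Section~\ref{sec:add} the moduli spaces over $W$ produce an element of degree zero
in $J(Y_1)J(Y_2)J(Y_3)$, which proves Theorem~\ref{thm:three}.

\section{Chains}\label{sec:chains}

From now on coefficients are in $\F$, and $G=\mathrm{SO}(3)$.

\subsection{The chain groups}

For a compact metric pair $(P,Q)$ let $H_*(P,Q)$ denote \v Cech homology, or
equivalently the Borel--Moore homology of $P\setminus Q$; see \cite{Br}. This
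theory is exact and homotopy invariant, has cross products, agrees with simplicial
homology on finite polyhedra, and vanishes above the covering dimension of $P$.

Let $Z$ be a closed smooth manifold. A compact set $P\subset Z$ is called
{\em $k$--thin} if it is covered by countably many Lipschitz images of subsets of
$\R^k$. For $k<0$ this means that $P$ is empty. For example, a compact set covered
by countably many smooth images of manifolds of dimension at most $k$ is
$k$--thin. A $k$--thin set has zero $(k+1)$--dimensional Hausdorff measure, hence
covering dimension at most $k$ \cite[Chapter~VII]{HW}. Thus $H_j(P)=0$ for $j>k$.

Imitating the definition of subanalytic chains \cite[Section~9.2]{KS}, set
\[A_k(Z):=\varinjlim H_k(P,Q),\]
where the limit is over pairs with $P$ $k$--thin and $Q$ $(k-1)$--thin, ordered by
inclusion. A chain coming from $H_k(P,Q)$ is said to be {\em carried} by any set
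containing $P$. The connecting maps $H_k(P,Q)\to H_{k-1}(Q)$ make
$A(Z)=\bigoplus_kA_k(Z)$ a complex with differential $\partial$. Smooth maps induce
chain maps. The cross product $A(Z)\otimes A(Z')\to A(Z\times Z')$ is a natural
chain map, and it is strictly associative and commutative, because the cross
product in homology is. Let $\eps:A(Z)\to A(\text{point})=\F$ be the augmentation.

\begin{lemma}\label{lemma:chains}
\begin{description}
\item[(i)] A $k$--chain carried by a $(k-1)$--thin set is zero. In particular,
$A_k(Z)=0$ for $k>\dim Z$.
\item[(ii)] The homology of $A(Z)$ is naturally isomorphic to $H_*(Z)$.
\item[(iii)] A diffeomorphism of $G\times Z$ that commutes with the projection to
$Z$ fixes $[G]\times\si$ for every $\si\in A(Z)$.
\end{description}
\end{lemma}

\proof (i) We may enlarge $Q$ to $P$.

(ii) By the exact sequences of pairs and the vanishing noted above, the
$k$--cycles form the group $\varinjlim H_k(P)$, where $P$ is $k$--thin. The
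boundaries are the classes that die in some $(k+1)$--thin set. Fix a smooth
triangulation of $Z$. Its $k$--skeleton is $k$--thin, so the natural map
$H_k(A(Z))\to H_k(Z)$ is onto.

A $k$--thin set $P$ cannot fill an open simplex of dimension greater than $k$. As
in \cite{FF}, we can therefore push $P$ into the $k$--skeleton by successive radial
projections, each from a point outside the current image. This homotopy is
Lipschitz, so its track is $(k+1)$--thin. Hence every cycle is homologous in $A(Z)$
to a simplicial cycle. If the latter vanishes in $H_k(Z)$, it dies in the
$(k+1)$--skeleton.

(iii) For $\si\in H_k(P,Q)$ the class $[G]\times\si$ is the transfer of $\si$ in
the fibre bundle $G\times(P\setminus Q)\to P\setminus Q$. The mod~$2$ transfer,
which is dual to integration over the fibre, is invariant under bundle
automorphisms.\eop

Non-compact manifolds define chains in the manner of pseudocycles
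\cite[Section~6.5]{MS}. The {\em limit set} of a map $f:M\to Z$ is the compact set
of all limits of sequences $f(p_n)$ for which $p_n$ has no convergent subsequence.
A smooth map $f$ from a $k$--manifold without boundary is {\em tame} if its limit
set $Q$ is $(k-1)$--thin. Then $P=f(M)\cup Q$ is $k$--thin and $f$ is proper over
$P\setminus Q$. The fundamental class of $f^{-1}(P\setminus Q)$ therefore defines a
chain $[f]\in A_k(Z)$. Products of tame maps are tame, as are their composites with
smooth maps $g:Z\to Z'$, and
\[[f\times f']=[f]\times[f'],\qquad[g\circ f]=g_*[f].\]

\begin{lemma}\label{lemma:stokes}
Let $M\cup N$ be a topological $k$--manifold whose interior $M$ and boundary $N$
are smooth manifolds. Let $f:M\cup N\to Z$ be continuous, and smooth on $M$ and on
$N$. If the limit set of $f$ is $(k-2)$--thin, then $f|_M$ and $f|_N$ are tame and
$\partial[f|_M]=[f|_N]$.
\end{lemma}

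\proof Let $Q'$ be the limit set, $Q=f(N)\cup Q'$ and $P=f(M)\cup Q$. The limit
sets of $f|_M$ and $f|_N$ lie in $Q$ and $Q'$, respectively. After deleting
$f^{-1}(Q')$, the map $f$ is a proper map of pairs from $(M\cup N,N)$ to
$(P\setminus Q',Q\setminus Q')$. Now use naturality of the connecting map.\eop

\subsection{Chains on $\mathrm{SO}(3)$}

Multiplication makes $A(G)$ a differential graded algebra, which acts on the chains
of any closed $G$--manifold. Let $G$ act on the first factor of $G\times Z$ from
the left, and let $\pi:G\times Z\to Z$ be the projection. For $\tau\in A(G)$,
$\si\in A(G\times Z)$ and $\si'\in A(Z)$ we have
\begin{align}
\pi_*(\tau\cdot\si)&=\eps(\tau)\,\pi_*\si,&
\pi_*([G]\times\si')&=0,\label{eqn:proj}\\
\tau\cdot([G]\times\si')&=\eps(\tau)\,[G]\times\si',&
[G]\cdot\si&=[G]\times\pi_*\si.\label{eqn:shear}
\end{align}
The first line is naturality of the cross product. For the second, apply
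Lemma~\ref{lemma:chains}\,(iii) to the maps that send $(g,g',z)$ to $(g'g,g',z)$
and to $(gg',g',z)$, and then forget the middle coordinate.

Let $T\subset G$ be the circle of rotations about a fixed axis, and set
\[e_0=[1],\quad e_1=[T],\quad e_2=[\text{all half-turns}],\quad e_3=[G].\]
These cycles are linear subspaces of $G=\mathbb{RP}^3$, so they give a basis of
$H_*(G)$. We have $e_1^2=e_2^2=0$ by Lemma~\ref{lemma:chains}\,(i). Moreover,
\[e_1e_2=e_2e_1=e_3,\]
because a generic coset of $T$ is a projective line, which meets the plane of
half-turns once. Hence the $e_i$ span an exterior algebra $\Lambda\subset A(G)$.
By Lemma~\ref{lemma:chains}\,(ii), the cross product embeds $\Lambda^{\otimes r}$
in $A(G^r)$ with acyclic quotient.

\subsection{Moving a cycle into a subcomplex}

\begin{lemma}\label{lemma:reduce}
Let $B=\bigoplus_{w\in\Z}B_w$ be a graded vector space with a differential
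$\partial$ of degree $-1$, and let $D$ be an endomorphism such that $D+\partial$
preserves every $B_{\ge w}$. Let $S$ be a graded subspace, invariant under
$\partial$ and $D$, such that $(B/S,\partial)$ is acyclic. Suppose that $z\in B$
and integers $n,w$ satisfy
\[D^2B\subset B_{\ge n},\qquad z\in S+B_{\ge w},\qquad Dz\in S+B_{\ge n}.\]
Then $z+Db\in S+B_{>n}$ for some $b\in B_{>w}$.
\end{lemma}

\proof If $w>n$ take $b=0$. Otherwise work modulo $S$. The component of $Dz$ in
grading $w-1$ is $\partial z_w$, and it vanishes. So $z_w=\partial b$ for some
$b\in B_{w+1}$. Then $z+Db$ satisfies the hypotheses with $w+1$ in place of $w$,
and we repeat.\eop

\section{Moduli spaces}\label{sec:moduli}

We use $\mathrm{SU}(2)$ connections. A {\em frame} is a positive orthonormal basis
of a fibre of the adjoint bundle, and $G$ acts on frames from the right.

Let $Y$ be an oriented homology sphere with a metric, a base-point $y$ and a small
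generic holonomy perturbation of the Chern--Simons functional. The critical points
are the trivial connection $\theta$ and a finite set $\fl^*(Y)$ of irreducibles.
Let $M(\al,\beta)$ be the moduli space of instantons on $\R\times Y$ from $\al$ to
$\beta$ whose expected dimension lies in $[0,7]$. Let $\chm(\al,\beta)$ be the
quotient of its non-constant part by translation.

For each irreducible $\al$ fix a representative and a frame at $y$. This
identifies the set $O_\al$ of all frames at $y$ with $G$. Let $O_\theta$ be a point.
A {\em framing} of $\om\in M(\al,\beta)$ is a parallel frame along $\R\times\{y\}$.
It has limits in $O_\al$ and $O_\beta$. If $\al$ and $\beta$ are irreducible, the
second limit is obtained from the first by left multiplication by the holonomy
\[h(\om)\in G.\]

Now let $W$ be as in Theorem~\ref{thm:three}, and form $X$ by attaching the ends
$[0,\infty)\times Y_i$. Choose a point of $W$ and three paths from it that run out
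along the rays $[0,\infty)\times\{y_i\}$. A framing of an instanton on $X$ is a frame
at this point. For a triple $\va=(\al_1,\al_2,\al_3)$ of critical points let
$\tm_k(\va)$ be the moduli space of framed instantons with limits $\va$ and expected
dimension $k$. Thus $k$ exceeds the usual index by $3$. Parallel transport along the
paths gives a map
\[\ev:\tm_k(\va)\to O_{\va}:=O_{\al_1}\times O_{\al_2}\times O_{\al_3},\]
which is equivariant for the diagonal right action of $G$. Write
$\vt=(\theta,\theta,\theta)$.

A {\em broken framed instanton} is a broken instanton with a framing of each piece,
such that the two limits in $O_\ga$ agree at every break $\ga$. We use the following
standard facts. See \cite{Fl,Do,Fr02}, and for the framed formulation
\cite[Part~1]{ME} or the summary in \cite[Section~3.4]{DM}.

\begin{description}
\item[Transversality.] For small generic perturbations, the irreducible instantons
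on the cylinders and on $X$ are regular, and the limits of a framing depend smoothly
on the framed instanton. A reducible instanton on $X$ has limits $\vt$, and its $k$
is a non-negative multiple of $8$. Since $H_1(W;\Z)=0$ and $b^+(W)=0$, the only one
with $k=0$ is the trivial connection, and it is regular.
\item[Compactness.] A sequence in one moduli space has a subsequence that converges
to a broken instanton, possibly with bubbles. Indices add, with an extra $3$ for each
break at $\theta$ and $8$ for each bubble. If there are no bubbles, framed instantons
subconverge to a broken framed instanton, and the limits of the framings at the outer
ends converge too.
\item[Gluing.] If the pieces are regular, then adjoining the framed instantons with
exactly one break makes a framed moduli space into a topological manifold with these
as its boundary.
\end{description}

In cases (a) and (b) below, we frame each instanton so that its limit at $-\infty$
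is $1\in G$.

\begin{prop}\label{prop:faces}
Let $M$ be one of the spaces below. Then $M$ is the interior of a topological
manifold $M\cup N$, whose boundary $N$ is the union of those listed products that
have dimension $\dim M-1$. A sequence in $M\cup N$ with no convergent subsequence
subconverges to a broken framed instanton in one of finitely many manifolds of
dimension at most $\dim M-2$.
\begin{description}
\item[(a)] $M=\chm(\al,\beta)$ with $\al,\beta$ irreducible and $\dim M\le4$. The
products are
\[\chm(\al,\ga)\times\chm(\ga,\beta),\qquad
\chm(\al,\theta)\times G\times\chm(\theta,\beta),\]
with $\ga$ irreducible. The map $h$ extends to the first as $h(\om_2)h(\om_1)$ and to
the second as the projection to $G$.
\item[(b)] $M=M(\al,\beta)$ with $\al,\beta$ irreducible and $\dim M\le3$. The
products are
\[M(\al,\ga)\times\chm(\ga,\beta),\qquad\chm(\al,\ga)\times M(\ga,\beta),\]
with $\ga$ irreducible. The parametrized piece may be constant.
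\item[(c)] $M=\tm_k(\va)$ with $\va\ne\vt$ and $k\le10$. The products are
\[\tm_l(\vb)\times\chm(\beta_i,\al_i)\quad(\beta_i\neq\theta),\qquad
\tm_l(\vb)\times G\times\chm(\theta,\al_i)\quad(\beta_i=\theta\ne\al_i),\]
where $\vb$ agrees with $\va$ outside the $i$th place, and $l=0$ if $\vb=\vt$. On the
first product, $\ev$ extends by multiplying the $i$th coordinate on the left by $h$,
or by forgetting it if $\al_i=\theta$. On the second, the $i$th coordinate is the
projection to $G$.
\end{description}
\end{prop}

\proof In (a) and (b) the index is at most $5$. This excludes bubbles, and a break at
$\theta$ requires index at least $1+3+1$.

In (c), write $k$ as a sum of non-negative contributions from the parts of a limit.
The piece over $X$ contributes its framed dimension, and a bubble contributes $8$. A
trajectory contributes its index, plus $3$ if it starts at $\theta$. Some $\al_i$ is
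irreducible. So either the piece over $X$ has an irreducible limit and contributes at
least $\dim G=3$, or a trajectory from $\theta$ to an irreducible contributes at
least $4$. Since $k\le10$, no other part can contribute $8$ or more. This excludes
bubbles, trajectories from $\theta$ to $\theta$, and non-trivial pieces over $X$ with
limits $\vt$. In particular, all pieces are regular.

In every case the limit maps to $O_\ga$ are equivariant, hence submersions. The broken
framed instantons with $n$ breaks therefore form finitely many smooth fibre products
of dimension $\dim M-n$. For $n=1$ these are the listed products, since a framing of a
trajectory is determined by its limit at one irreducible end. The proposition now
follows from compactness and gluing.\eop

In particular, Lemma~\ref{lemma:stokes} applies to $h$ in case (a) and to $\ev$ in
case (c).

\section{Instanton cohomology and cup products}\label{sec:cup}

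Let $C$ be the vector space with basis $\fl^*(Y)$. Counting the points of the
zero-dimensional spaces $\chm(\al,\beta)$, $\chm(\al,\theta)$ and $\chm(\theta,\beta)$
defines maps
\[d:C\to C,\qquad\del:C\to\F,\qquad\del':\F\to C\]
with $d^2=0$, $\del d=0$ and $d\del'=0$; see \cite{Do,Fr02}. The instanton cohomology
is $I(Y)=H(C,d)$. We identify $\del'$ with the vector $\del'(1)$, and keep the names
$\del,\del'$ on cohomology. The mod~$8$ grading will play no role.

The cup products are defined as follows \cite[Section~6.2]{Fr}. Consider the space of
irreducible connections on $[-1,1]\times Y$ modulo gauge. The adjoint fibres at $(0,y)$
form a $3$--plane bundle over it. Choose generic sections $s_1,s_2,s_3$, and pull them
back to $M(\al,\beta)$ by restricting instantons to $[-1,1]\times Y$. Call an instanton
{\em $3$--degenerate} if $s_1$ vanishes there, and {\em $2$--degenerate} if $s_2,s_3$
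are linearly dependent there. For $j=2,3$ the $j$--degenerate instantons are cut out
transversely in codimension $j$. Counting them in the $j$--dimensional spaces
$M(\al,\beta)$ defines $v_j:C\to C$, and $u_j$ is the induced map on $I(Y)$.

\subsection{The holonomy chain}

For $\al,\beta\in\fl^*(Y)$ let $E_{\beta\al}\in\End(C)$ send $\al$ to $\beta$ and the
other generators to zero. In the algebra $\End(C)\otimes A(G)$ define
\[\mu:=\sum_{\al,\beta}E_{\beta\al}\otimes[h:\chm(\al,\beta)\to G].\]
When $\dim\chm(\al,\beta)\ge4$ the map $h$ is automatically tame and its chain is zero.
We have $\eps(\mu)=d$. Lemma~\ref{lemma:stokes} and Proposition~\ref{prop:faces}\,(a)
give
\begin{equation}\label{eqn:mc}
\partial\mu+\mu^2=\del'\del\otimes e_3.
\end{equation}
Without the right-hand side, this would be the equation of a twisting cocycle as in
Barraud and Cornea \cite{BC}.

Let $g\in\End(C)\otimes A(G)$ be the sum of $1$ and terms of positive dimension. Then
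$g$ is invertible, and
\[g^{-1}(\partial+\mu)g=\partial+\mu^g,\qquad\mu^g:=g^{-1}(\partial g)+g^{-1}\mu g.\]
The element $\mu^g$ again has augmentation $d$. It also satisfies \eqref{eqn:mc},
because chains of positive dimension annihilate $e_3$.

\begin{lemma}\label{lemma:normal}
One can choose $g$ so that, for some $a_2,a_3,a_4\in\End(C)$,
\[\mu^g=d\otimes e_0+a_2\otimes e_1+a_3\otimes e_2+a_4\otimes e_3.\]
\end{lemma}

\proof Let $0\le k\le3$, and suppose the components of $\mu$ of dimension less than
$k$ lie in $\End(C)\otimes\Lambda$. By \eqref{eqn:mc}, so does the boundary of the
$k$--dimensional component $\mu_k$. As $A(G)/\Lambda$ is acyclic, there is an element
$b$ of dimension $k+1$ with $\mu_k+\partial b\in\End(C)\otimes\Lambda$. Passing to
$\mu^{1+b}$ adds $\partial b$ to $\mu_k$ and leaves the lower components unchanged.
The lemma follows by induction.\eop

Fix such a $g$. Equation~\eqref{eqn:mc} now reads
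\begin{equation}\label{eqn:rel}
[d,a_2]=[d,a_3]=0,\qquad[a_2,a_3]+[d,a_4]=\del'\del.
\end{equation}

\subsection{Identification of the cup products}

\begin{prop}\label{prop:cup}
For $j=2,3$ the map $a_j$ induces $u_j$ on $I(Y)$.
\end{prop}

\proof If $j=2$ let $Z=G$ and $p=1$. If $j=3$ let $Z=S^2$ and let $p$ be a point fixed
by $T$. In the second case $e_1p=0$, while $e_2p=[S^2]$ because exactly one half-turn
takes $p$ to a given generic point. So in both cases $\Lambda p$ maps isomorphically
onto $H_*(Z)$, and $\eta:=e_{j-1}p$ generates $H_{j-1}(Z)$.

On the complement of the $j$--degenerate points in $M(\al,\beta)$ we define a map $f$
to $Z$. First transport the $s_i$ along $[0,\infty)\times\{y\}$ and use the chosen frame
of $\beta$ to regard them as vectors in $\R^3$. If $j=3$, normalize $s_1$. If $j=2$,
apply the Gram--Schmidt process to $s_2,s_3$ and complete the result to a frame.

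Suppose $\dim M(\al,\beta)\le j$. The parametrized piece of a broken instanton lies in
a moduli space of dimension less than $j$, so it is not degenerate. Hence $f$ extends
continuously to all broken instantons, and smoothly on each stratum. On the two
products in Proposition~\ref{prop:faces}\,(b) it is given by $h(\om_2)f(\om_1)$ and by
$f(\om_2)$, respectively.

Let $B=\End(C)\otimes A(Z)$, graded by the dimension of chains, and define
\[Db:=\partial b+\mu b+bd,\qquad
\nu:=\sum_{\dim M(\al,\beta)\le j}E_{\beta\al}\otimes[f].\]
Here we remove a small ball around each degenerate point in the spaces of dimension
$j$. The constant instantons give $\eps(\nu)=\id$. By Lemma~\ref{lemma:stokes}, the
chain $D\nu$ agrees modulo $B_{\ge j}$ with the contribution of the small boundary
spheres. By transversality, each of these represents the generator of $H_{j-1}(Z)$.
Indeed, for $j=3$ it links a regular zero of $s_1$, and for $j=2$ one vector winds once
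around the other. After adding a $j$--dimensional term to $\nu$ we therefore have
\begin{equation}\label{eqn:nu}
\eps(\nu)=\id,\qquad D\nu\equiv v_j\otimes\eta\mod B_{\ge j}.
\end{equation}

Replace $\mu,\nu$ by $\mu^g,g^{-1}\nu$. This preserves \eqref{eqn:nu}, and $D$ now
preserves $S=\End(C)\otimes\Lambda p$. By \eqref{eqn:mc}, $D^2$ is multiplication by
$\del'\del\otimes e_3$, so its image lies in $B_{\ge j}$. Apply
Lemma~\ref{lemma:reduce} with $w=0$ and $n=j$, and discard the terms in $B_{>j}$. The
result is an element $\nu\in S$ that still satisfies \eqref{eqn:nu}. It has the form
\[\nu\equiv\id\otimes p+R\otimes\eta\mod B_{\ge j},\]
and $\partial\nu=0$. Comparing coefficients of $\eta$ in \eqref{eqn:nu} gives
$v_j=a_j+dR+Rd$.\eop

\section{The invariant $q_2$ as a degree}\label{sec:def}

Let $\mathcal N(Y)$ be the set of integers $n\ge1$ for which some
$c\in\ker u_3\subset I(Y)$ satisfies
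\[\del u_2^kc=0\quad(0\le k<n-1),\qquad\del u_2^{n-1}c=1.\]
The following is the definition given in \cite[Section~7]{Fr}.

\begin{defn}
Let $\zeta_2(Y)=\max\mathcal N(Y)$ if $1\in\mathcal N(Y)$, and $\zeta_2(Y)=0$
otherwise. Then $q_2(Y):=\zeta_2(Y)-\zeta_2(-Y)$.
\end{defn}

Consider the free $\F[x]$--module
\[\widehat C(Y):=(C\otimes\Lambda\oplus\F\theta)[x]\]
with the $\F[x]$--linear operator
\[\hat d(c\otimes e_i)=\mu^g(c\otimes e_i)+x\,c\otimes e_ie_1+\eps(e_i)\,\del(c)\,\theta,
\qquad\hat d\theta=\del'\otimes e_3.\]
Put $U:=x+a_2$. For $z=f\theta+\sum_ic_i\otimes e_i$, where $f\in\F[x]$ and
$c_i\in C[x]$, we have
\begin{equation}\label{eqn:dhat}
\begin{split}
\hat dz={}&(\del c_0)\theta+dc_0\otimes e_0+(dc_1+Uc_0)\otimes e_1
+(dc_2+a_3c_0)\otimes e_2\\
&+(dc_3+Uc_2+a_3c_1+a_4c_0+f\del')\otimes e_3.
\end{split}
\end{equation}
The relations \eqref{eqn:rel} give $\hat d^2=0$. Since $U$ is invertible over the field
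$\F(x)$, we can define
\[\lambda:\widehat C(Y)\to\F(x),\qquad\lambda(z):=f+\del U^{-1}c_1.\]
This map vanishes on boundaries, because
\[\lambda(\hat dz)=\del c_0+\del U^{-1}(dc_1+Uc_0)=\del dU^{-1}c_1=0.\]
Set
\[J(Y):=\lambda(\ker\hat d)\subset\F(x).\]
The {\em degree} of a non-zero rational function is the degree of its numerator minus
that of its denominator. It is the leading exponent in the expansion at $x=\infty$.
Note that $U^{-1}=\sum_{k\ge0}a_2^kx^{-k-1}$.

\begin{prop}\label{prop:degree}
The $\F[x]$--module $J(Y)$ is generated by one non-zero element, and this element has
degree $-q_2(Y)$.
\end{prop}

\proof We first show that
\begin{equation}\label{eqn:J}
J(Y)=\Big\{f+\sum_{k\ge0}(\del u_2^kc)\,x^{-k-1}\;\Big|\;
f\in\F[x],\ c\in I(Y),\ f(u_2)\del'=u_3c\Big\}.
\end{equation}
Let $z$ be a cycle. Using division with remainder by the monic polynomial $U$, add to
$z$ a boundary $\hat d(b\otimes e_0)$ and then a boundary $\hat d(b'\otimes e_2)$ so
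that $c_1$ and $c_3$ become independent of $x$. The equation $Uc_0=dc_1$ then forces
$c_0=0$ and $dc_1=0$. Reducing the last coefficient in \eqref{eqn:dhat} modulo
$UC[x]$ gives
\[f(a_2)\del'=a_3c_1+dc_3.\]
Conversely, suppose $f\in\F[x]$ and $c_1,c_3\in C$ satisfy this equation and $dc_1=0$.
Then we obtain a cycle by taking $c_0=0$ and $c_2=U^{-1}(f(x)+f(a_2))\del'$, which
lies in $C[x]$. In view of Proposition~\ref{prop:cup}, this proves \eqref{eqn:J}.

The module $J(Y)$ is finitely generated, and it contains the characteristic polynomial
of $u_2$. So it is a non-zero fractional ideal of $\F[x]$ and has a single generator.
Let $-q$ be the degree of this generator. The degrees that occur in $J(Y)$ are then
exactly the integers $\ge-q$.

Let $n\ge1$. The elements of negative degree in \eqref{eqn:J} have $f=0$. Hence
$n\in\mathcal N(Y)$ if and only if the degree $-n$ occurs, that is, if and only if
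$n\le q$.

Reversing time identifies $I(-Y)$ with the dual of $I(Y)$. Under this identification
the maps $u_2,u_3,\del$ of $-Y$ are the transposes of the maps $u_2,u_3,\del'$ of $Y$.
So $n\in\mathcal N(-Y)$ if and only if
\[u_2^{n-1}\del'\notin\im u_3+\operatorname{span}\{u_2^k\del'\mid0\le k<n-1\}.\]
This says that no polynomial $f$ of degree $n-1$ satisfies $f(u_2)\del'\in\im u_3$. By
\eqref{eqn:J}, it holds if and only if the degree $n-1$ does not occur, that is, if and
only if $n\le-q$.

Thus $\zeta_2(Y)=\max(q,0)$ and $\zeta_2(-Y)=\max(-q,0)$, so $q_2(Y)=q$.\eop

\section{Additivity of $q_2$}\label{sec:add}

Let $W$ and $Y_1,Y_2,Y_3$ be as in Theorem~\ref{thm:three}.

\subsection{The cycle defined by $W$}

Set
\[\mathcal A:=\bigoplus_{\va}A(O_{\va}),\]
and let $\Theta$ be the generator of the summand $A(O_{\vt})=\F$. For $i=1,2,3$ we
define an operator $m_i$ on $\mathcal A$ from the data $\mu,\del,\del'$ of $Y_i$. It
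changes only the $i$th entry of $\va$. Its component that changes this entry from $\al$
to $\beta$ is
\begin{itemize}
\item left multiplication on the $i$th factor by the coefficient of $E_{\beta\al}$ in
$\mu$, if $\al$ and $\beta$ are irreducible;
\item $\si\mapsto\del(\al)\,\pi_*\si$, where $\pi$ forgets the $i$th factor, if
$\al\ne\theta=\beta$;
\item $\si\mapsto\langle\del',\beta\rangle\,[G]\times\si$, with $G$ inserted as the
$i$th factor, if $\al=\theta\neq\beta$;
\item zero, if $\al=\beta=\theta$.
\end{itemize}
Let $D:=\partial+m_1+m_2+m_3$. The group $G^3$ acts on each $O_{\va}$ from the right,
so $\mathcal A$ is a right $A(G^3)$--module.

\begin{lemma}\label{lemma:complex}
We have $D^2=0$, and $D(\si\cdot\tau)=(D\si)\cdot\tau+\si\cdot\partial\tau$ for
$\si\in\mathcal A$ and $\tau\in A(G^3)$.
\end{lemma}

\proof The $m_i$ act on different factors and therefore commute. So for the first
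claim it suffices to show that $(\partial+m_i)^2=0$. Between irreducibles this follows
from \eqref{eqn:mc} and the identity $[G]\cdot\si=[G]\times\pi_*\si$. By
\eqref{eqn:proj} and \eqref{eqn:shear}, the remaining components vanish because
$\del d=0$, $d\del'=0$ and $\pi_*([G]\times\si)=0$.

For the second claim we need each $m_i$ to commute with the right action. This is
clear for left multiplications and projections. For $\si\mapsto[G]\times\si$ it follows
from Lemma~\ref{lemma:chains}\,(iii), applied to $(g,o,t)\mapsto(gt_i,o,t)$, where
$o\in O_{\va}$ and $t\in G^3$.\eop

\begin{prop}\label{prop:cycle}
The chain
\[z:=\Theta+\sum_{\va\ne\vt}\ \sum_{k\le10}\,[\ev:\tm_k(\va)\to O_{\va}]\]
satisfies $Dz=0$. All its terms other than $\Theta$ have dimension at least $3$.
\end{prop}

\proof The second statement holds because $G$ acts freely on $\tm_k(\va)$ when
$\va\ne\vt$. It implies that the component of $Dz$ in $A(O_{\vt})=\F$ vanishes.

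Now let $\va\ne\vt$ and $k\le10$. By Lemma~\ref{lemma:stokes}, the boundary of the chain
of $\tm_k(\va)$ is the sum of the chains of the products in
Proposition~\ref{prop:faces}\,(c). Observe that $\Theta$ is the chain of $\tm_0(\vt)$.
Also, the chain of the constant map from a space $\chm$ to a point is $\#\chm$ if
$\dim\chm=0$, and is zero otherwise. Hence that sum is the $(k-1)$--dimensional component
of $(m_1+m_2+m_3)z$ in $A(O_{\va})$. As $\dim O_{\va}\le9$, this accounts for every
component of $Dz$.\eop

\subsection{The diagonal circle}

Let $\chi\in A_1(T^3)$ be the sum of the three coordinate circles of the torus
$T^3\subset G^3$. The algebra $A(T^3)$ is commutative and each circle has square zero,
so $\chi^2=0$. By Lemma~\ref{lemma:complex}, the formula
\[\widehat D\si:=D\si+x\,\si\cdot\chi\]
defines a differential on $\mathcal A[x]$. The diagonal circle $\Delta\subset T^3$ is
homologous to $\chi$, so we can choose $\kappa\in A_2(T^3)$ with
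\[\partial\kappa=\chi+[\Delta].\]

\begin{lemma}\label{lemma:diag}
The element $\hat z:=z+x\,z\cdot\kappa$ satisfies $\widehat D\hat z=0$.
\end{lemma}

\proof Since $Dz=0$, we have
\[\widehat D\hat z=x\,z\cdot[\Delta]+x^2\,z\cdot(\kappa\chi).\]
Consider a $k$--dimensional term $\si$ of $z$. It is carried by the closure $P$ of the
image of $\ev$, which is $k$--thin and invariant under $\Delta$. The $(k+1)$--chain
$\si\cdot[\Delta]$ is also carried by $P$. The $(k+3)$--chain $\si\cdot(\kappa\chi)$ is
carried by
\[P\cdot T^3=P\cdot(T\times T\times1),\]
which is $(k+2)$--thin. Both chains vanish by Lemma~\ref{lemma:chains}\,(i).\eop

\subsection{Proof of Theorem~\ref{thm:three}}

Grade $B:=\mathcal A[x]$ by giving $x^j\si$ the {\em weight} $\dim\si-j$. Then
$\partial$ lowers the weight by one, the other terms of $\widehat D$ do not lower it,
and $B_{>9}=0$. By Proposition~\ref{prop:cycle},
\begin{equation}\label{eqn:lead}
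\hat z\in\Theta+B_{\ge1}.
\end{equation}

{\bf Step 1: Passing to the tensor product.} For each $Y_i$ choose $g_i$ as in
Lemma~\ref{lemma:normal}. Let it act on the summands with $\al_i\neq\theta$ in the same
way as $\mu$, and as the identity on the other summands. It commutes with the right
action and with $m_l$ for $l\ne i$. By \eqref{eqn:proj} and \eqref{eqn:shear},
conjugation by $g_i$ does not change the terms of $m_i$ that involve $\theta$. So its
only effect on $\widehat D$ is to replace $\mu$ by $\mu^{g_i}$. Replacing $\hat z$ by
$(g_1g_2g_3)^{-1}\hat z$ preserves \eqref{eqn:lead}. We may therefore assume that all
three holonomy chains have the form given in Lemma~\ref{lemma:normal}.

Let $S\subset B$ be the $\F[x]$--span of the cross products of the chains
$e_0,\dots,e_3$ in all summands, including $\Theta$. Then $S$ is a subcomplex, and by
the definitions of $\widehat D$ and $\hat d$,
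\[S=\widehat C(Y_1)\otimes_{\F[x]}\widehat C(Y_2)\otimes_{\F[x]}\widehat C(Y_3)\]
as complexes. Moreover, $(B/S,\partial)$ is acyclic. Lemma~\ref{lemma:reduce} with
$w=1$ and $n=9$ gives a cycle
\[z'\in S\cap(\Theta+B_{\ge1}).\]

{\bf Step 2: The degree of $z'$.} Let $\lambda_i$ be the functional of
Section~\ref{sec:def} for $Y_i$, and put
\[L:=\lambda_1\otimes\lambda_2\otimes\lambda_3:S\to\F(x).\]
Then $L(\Theta)=1$. Consider a basis element $x^jb_1\otimes b_2\otimes b_3$ on which $L$
is non-zero. Each $b_i$ is either $\theta$ or of the form $\al\otimes e_1$. If $r$ of
them are of the second kind, then the element has weight $r-j$, and its image under $L$
has degree at most $j-r$. So the terms of positive weight contribute only negative powers
of $x$. It follows that $L(z')$ is non-zero and has degree $0$.

{\bf Step 3: $L(z')$ lies in $J(Y_1)J(Y_2)J(Y_3)$.} Each $\widehat C(Y_i)$ is free of
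finite rank over the principal ideal domain $\F[x]$. It therefore splits as a sum of
complexes $H_i\oplus K_i$, where $H_i$ has zero differential and $K_i$ becomes acyclic
over $\F(x)$. Hence
\[S=(H_1\otimes H_2\otimes H_3)\oplus K,\]
where $K$ becomes acyclic over $\F(x)$. Since $L$ vanishes on boundaries, it vanishes on
the cycles of $K$. The claim follows because $\lambda_i(H_i)\subset J(Y_i)$.

By Proposition~\ref{prop:degree}, the module $J(Y_1)J(Y_2)J(Y_3)$ is generated by an
element of degree $-\sum_iq_2(Y_i)$. We conclude that
\[0=\deg L(z')\ge-q_2(Y_1)-q_2(Y_2)-q_2(Y_3).\]
This proves Theorem~\ref{thm:three}, and with it Theorem~\ref{thm:add}.\eop

\end{document}
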